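\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\TT}{\mathcal T}
\newcommand{\sh}{\mathsf T}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator*{\av}{av}

\title{Pair fluctuations and the Fermi surface at arbitrary attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the attractive Hubbard model without approximation, for every $U<0$,
every chemical potential and every dimension. We prove that (1) if the
zero-temperature distribution function, $n(k)$, jumps across any piece of a
Fermi surface, then the pair susceptibility, cut off at imaginary time $R$,
outgrows every multiple of $\ln R$, and (2) at any temperature, the exact
Cooper amplitude is at least $|U|$ times the square of the exact spin vertex.
The first result follows from the second and from spin conservation. It shows
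that the ground state is never a Landau Fermi liquid, not even at fine-tuned
values of the parameters. We do not exclude a jump that coexists with
faster-than-logarithmic pair fluctuations.
\end{abstract}

Superconductors with a short coherence length raise the question of what
pairing does to a metal beyond the BCS approximation.
Rodr\'{\i}guez-N\'u\~nez et al.\ \cite{RN} addressed it for the 2D attractive
Hubbard model in the self-consistent $T$-matrix approximation. At $U/t=-4$,
$T/t=0.125$ and density $0.32$ they found a smeared $n(k)$, and inferred that
the Fermi surface is ill defined. Since $n(k)$ is always smeared at $T>0$, the
sharp form of the question concerns the limit $T\to0$. The arguments of Cooper
and Thouless \cite{Cooper,Thouless} suggest that no Fermi liquid survives this
limit for any $U<0$, but they retain only ladder diagrams. Rigorous results
cover the two extremes. For weak coupling and low density the 2D model behaves
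as a Fermi liquid at $T\ge e^{-\mathrm{const}/|U|}$ \cite{BGM}, a range that
ends above the pairing scale. For strong coupling, Grover \cite{Grover} has
proved a one-particle gap and exponential decay of the Green's function; on
the square lattice this covers all densities when
$|U|>8(1+\sqrt2)t\approx19.3\,t$.

The closest work on general couplings is that of Grossman and Berg \cite{GB}.
They assume a Fermi-liquid fixed point in a model without a sign problem,
observe that the diagonal Cooper amplitude is a variance, and apply the
one-loop renormalization group. As they point out, this leaves open a
fine-tuned Fermi liquid in which the amplitude vanishes. We also use the
variance, but we bound it from below. This removes the fine-tuned exception
for the Hubbard model and gives a proof without any expansion.

We consider, on tori of side $L$ in $\mathbb Z^d$,
\begin{equation}
H=\sum_{x,y}K(x-y)\bigl(c^\dagger_{x\up}c_{y\up}+c^\dagger_{x\dn}c_{y\dn}\bigr)
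-g\sum_x n_{x\up}n_{x\dn},\qquad g=-U>0 .
\end{equation}
The hopping $K$ is real, even and of finite range, and it includes the
chemical potential. Let $a,b,z$ denote points of space and imaginary time, and
let $\TT$ be the time ordering. In the Gibbs state we define
\begin{equation}
G(a,b)=\langle\TT c_{a\up}c^\dagger_{b\up}\rangle,\qquad
P(a,b;a',b')=\langle\TT c_{a\up}c^\dagger_{b\up}c_{a'\dn}c^\dagger_{b'\dn}\rangle .
\end{equation}
These functions are real and bounded by $1$. For each ordering of the times
they are Lipschitz in the times, uniformly in $L$ and $\beta$. Hence every
sequence with $L,\beta\to\infty$ has a subsequence along which they converge,
together with the real-time function in (\ref{A}) below. By a \emph{ground
state} we mean any such limit.

With $\Delta_x=c_{x\dn}c_{x\up}$ we have
$P(a,0;a,0)=\langle\TT\Delta_a\Delta_0^\dagger\rangle$, which will be seen to
be nonnegative. The uniform pair correlation and the cut-off pair
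susceptibility of a ground state are
\begin{equation}
S(\tau)=\sum_x\langle\TT\Delta_{(x,\tau)}\Delta^\dagger_0\rangle,\qquad
\chi(R)=\int_{-R}^{R}S(\tau)\,d\tau ,
\end{equation}
where the value $+\infty$ is allowed. The one-particle spectral measure $A_k$
is defined through the real-time evolution,
\begin{equation}\label{A}
\hat A(k,s)=\sum_xe^{-ikx}\langle\{c_{x\up}(s),c^\dagger_{0\up}\}\rangle
=\int e^{-i\omega s}A_k(d\omega).
\end{equation}
The quasiparticle residue at the Fermi level is $Z(k)=A_k(\{0\})$, and the
Fermi surface is $\FF=\{k:Z(k)>0\}$. We assume nothing about its shape or
regularity. Its area is its $(d-1)$-dimensional Hausdorff measure. Our results
are the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let $U<0$. In any ground state, every discontinuity of
$n(k)$ lies in $\FF$. If $\FF$ has positive area, then}
\begin{equation}\label{main}
\lim_{R\to\infty}\frac{\chi(R)}{\ln R}=\infty .
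\end{equation}

\noindent
{\bf Theorem 2.} {\it Let $U<0$. For any finite family of points $a_i,b_i$,
with $a_i$ and $b_i$ at different times, and any complex $\alpha_i$,
\begin{equation}\label{CR}
g\int dz\,\Bigl|\sum_i\alpha_iP(a_i,z;z,b_i)\Bigr|^2\le
\sum_{i,j}\bar\alpha_i\alpha_j
\bigl[P(a_i,b_i;a_j,b_j)-G(a_i,b_i)G(a_j,b_j)\bigr],
\end{equation}
where $\int dz=\sum_x\int d\tau$. This holds at every $L$ and $\beta$, with
$\tau$ running over one period, and in every ground state.}

\medskip
The right side of (\ref{CR}) is the connected correlation in the Cooper
channel. The function $P(a,z;z,b)$ on the left is the vertex of the
spin-flip operator $c^\dagger_{z\up}c_{z\dn}$. The two sides agree to first
order in $U$, where both reduce to the first rung of the $T$-matrix ladder.

In a Landau Fermi liquid, $\FF$ has positive area and $\chi(R)=O(\ln R)$. The
logarithm is that of two free quasiparticles, and it is attained when the
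Cooper amplitude vanishes; a repulsive amplitude only reduces $\chi$
\cite{Shankar}. Theorem~1 says that these two properties are incompatible for
every $U<0$. They are compatible at $U=0$, so the restriction on $U$ cannot be
relaxed to $U\le0$.

We start the proofs with the distribution function. The Lieb--Robinson bound
for fermions \cite{HK} states that
$\|\{c_{x\up}(s),c^\dagger_{0\up}\}\|\le Ce^{C|s|-|x|}$, uniformly in $L$.
Thus the finite-volume functions $\hat A$ converge locally uniformly, and the
probability measures $A_k$ depend weakly continuously on $k$. In particular,
the sets $\{Z\ge\zeta\}$ are compact. In finite volume
$n(k)=\int(1+e^{\beta\omega})^{-1}A_k(d\omega)$. In the limit, $n(k)$ therefore
lies between $A_k((-\infty,0))$ and $A_k((-\infty,0])$ for almost every $k$.
By weak continuity, its essential oscillation at a point $\kappa$ is at most
$Z(\kappa)$. This proves the first statement of Theorem~1.

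We also need to know that a residue at $\kappa$ is felt at nearby momenta.
Split the sum in (\ref{A}) at $|x|=C'(1+|s|)$ with $C'$ large. The outer part
and its $k$-gradient are bounded by constants. Since $|\hat A|\le1$, the inner
part is a bounded trigonometric polynomial of degree $O(1+|s|)$, and
Bernstein's inequality gives $|\nabla_k\hat A(k,s)|\le C(1+|s|)$. Choose a
smooth $f$ of compact support with $0\le f(\omega)\le e^{-|\omega|}$ and
$f(0)=1/2$. By Fourier inversion, $\int f(R\omega)A_k(d\omega)$ has Lipschitz
constant at most $CR$ in $k$ for $R\ge1$. Let $\hat G(k,\tau)$ be the spatial
Fourier transform of $G((x,\tau),0)$. In finite volume, for $0<\tau<\beta/2$,
\[
\hat G(k,\tau)-\hat G(k,-\tau)
=\int\frac{\cosh[(\beta/2-\tau)\omega]}{\cosh(\beta\omega/2)}A_k(d\omega)
\ge\int e^{-\tau|\omega|}A_k(d\omega),
\]
and the inequality persists in the limit for almost every $k$. Consequently,
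for each $\zeta>0$ there is an $\epsilon_0\in(0,1]$ such that, whenever
$Z(\kappa)\ge\zeta$ and $R\ge1$,
\begin{equation}\label{weight}
\hat G(k,\tau)-\hat G(k,-\tau)\ge\zeta/4
\qquad\mbox{for } 0<\tau\le R \mbox{ and a.e.\ } |k-\kappa|\le\epsilon_0/R .
\end{equation}

Next we turn to the pair fluctuations and prove Theorem~2. We use the
auxiliary-field representation with a squared determinant \cite{BSS,Hirsch},
the path-integral counterpart of Lieb's spin reflection positivity
\cite{Lieb}. Divide $\beta$ into $N$ Trotter steps of length $\delta$. To each
point $z$ of the space-time grid attach an independent real Gaussian variable
$\phi_z$ of mean zero and variance $\delta g$, and call the joint density
$\gamma$. The average of $e^{(\phi_z-\delta g/2)(n_{z\up}+n_{z\dn})}$ is
$e^{\delta g\,n_{z\up}n_{z\dn}}$. For fixed $\phi$ the two spins are therefore
identical free systems.

Let $D(\phi)$ be the trace for one spin, and let $D_{ab}(\phi)$ be the same
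trace with $\TT c_ac^\dagger_b$ inserted. Both are real polynomials in the
$e^{\phi_z}$. The partition function is $\Xi=\int D^2\gamma\,d\phi$. Put
$\psi=D\sqrt{\gamma/\Xi}$ and $\psi_{ab}=D_{ab}\sqrt{\gamma/\Xi}$. Then, for
the Trotterized functions,
\begin{equation}\label{gram}
\int\psi^2=1,\qquad \int\psi\,\psi_{ab}=G(a,b),\qquad
\int\psi_{ab}\,\psi_{a'b'}=P(a,b;a',b').
\end{equation}
The derivative $\partial_z=\partial/\partial\phi_z$ inserts the density at
$z$. If the time of $z$ differs from those of $a$ and $b$, Wick's theorem
gives $D\,\partial_zD_{ab}-D_{ab}\,\partial_zD=D_{az}D_{zb}$.

Take the $\alpha_i$ real; the complex case follows by adding real and
imaginary parts. Let $\psi'=\sum_i\alpha_i\psi_{a_ib_i}$. Let $h_z$ be real
and zero on the time slices of the $a_i$ and $b_i$, and set
$\partial_h=\sum_zh_z\partial_z$. Integration by parts yields
\begin{equation}\label{parts}
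\sum_zh_z\sum_i\alpha_iP(a_i,z;z,b_i)
=\int(\psi\,\partial_h\psi'-\psi'\partial_h\psi)=-2\int\psi'\,\partial_h\psi .
\end{equation}
To estimate $\partial_h\psi$, consider
\[
I(\lambda)=\int\psi(\phi+\lambda h)\,\psi(\phi-\lambda h)\,d\phi
=e^{-\lambda^2|h|^2/(2\delta g)}\;\Xi(\lambda)/\Xi .
\]
Here $\Xi(\lambda)$ is the partition function with the factors
$e^{\lambda h_z(n_{z\up}-n_{z\dn})}$ inserted. It is an even entire function
of $\lambda$. The inserted factors commute with the interaction, and they are
unitary for imaginary $\lambda$. H\"older's inequality for the product of $N$
positive, symmetrized transfer matrices then gives $|\Xi(\lambda)|\le\Xi$ on
the imaginary axis. Hence $\Xi''(0)\ge0$ and
\begin{equation}\label{fisher}
4\int(\partial_h\psi)^2=-I''(0)=\frac{|h|^2}{\delta g}-\frac{\Xi''(0)}{\Xi}
\le\frac{|h|^2}{\delta g}.
\end{equation}
Since $\int\psi\,\partial_h\psi=0$, we may replace $\psi'$ in the last member
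of (\ref{parts}) by its component orthogonal to $\psi$. By (\ref{gram}), the
squared norm of that component is the right side of (\ref{CR}). We apply the
Schwarz inequality and (\ref{fisher}), and optimize over $h$. This gives
(\ref{CR}) with $\delta\sum_z$ in place of $\int dz$. Fatou's lemma takes care
of the limits $\delta\to0$ and $L,\beta\to\infty$, and Theorem~2 follows. In
statistical language, the argument is the Cram\'er--Rao inequality
\cite{Cramer}, with (\ref{fisher}) as the bound on the Fisher information.

Theorem~2 alone does not give Theorem~1, because the interaction might screen
the spin vertex to zero on the Fermi surface. Spin conservation fixes this
vertex only at zero momentum transfer, whereas the Cooper logarithm needs it
over a finite range of transfers. The rest of the proof bridges this
difference.

The Gram matrix (\ref{gram}) remains positive semidefinite in a ground state.
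It defines a real Hilbert space generated by vectors $\Omega$ and
$\Omega_{ab}$, with $a,b$ at different times, such that
\[
(\Omega,\Omega)=1,\qquad(\Omega,\Omega_{ab})=G(a,b),\qquad
(\Omega_{ab},\Omega_{a'b'})=P(a,b;a',b').
\]
Let $\KK$ be its complexification, with $(\cdot\,,\cdot)$ extended bilinearly.
The vectors $\Omega_{ab}$ are norm continuous in the times, so $\KK$ is
separable. Space-time translations act by unitary operators $\sh_z$ that
preserve the pairing and fix $\Omega$. The anticommutation relations give
\begin{equation}\label{jump}
\Omega_{(x,0+),0}-\Omega_{(x,0-),0}=\delta_{x0}\,\Omega .
\end{equation}
Moreover, $c^\dagger_{z\up}c_{z\dn}$ commutes with the interaction. Its
equation of motion therefore involves only the hopping:
\begin{equation}\label{cont}
\frac{\partial}{\partial\tau_z}(\Omega_{az},\Omega_{zb})
=\sum_\ell K(\ell)\bigl[(\Omega_{a,z+\ell},\Omega_{zb})
-(\Omega_{az},\Omega_{z+\ell,b})\bigr],\qquad\tau_z\ne\tau_a,\tau_b ,
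\end{equation}
where $\ell$ runs over lattice vectors. This identity passes to the ground
state in its integrated form.

We shall prove that, if $\FF$ has positive area,
\begin{equation}\label{Phi}
\Phi(R)=R^{-1/2}\int_{-R}^R\sqrt{S(\tau)}\,d\tau\longrightarrow\infty
\qquad(R\to\infty).
\end{equation}
This implies (\ref{main}), since Hardy's inequality gives
$\int_0^R\Phi(r)^2\,dr/r\le8\chi(R)$. Suppose, on the contrary, that
$\Phi(R_j)\le M$ along a sequence with $R_1\ge1$ and $R_{j+1}>2R_j$. Then
$\sqrt S$ is locally integrable. Because
$S(\tau)=\sum_x\|\Omega_{(x,\tau),0}\|^2$, for almost every $\tau$ we can
define
\[
v_k(\tau)=\sum_xe^{-ikx}\,\Omega_{(x,\tau),0},\qquad
w_k(\tau)=\sum_ye^{iky}\,\Omega_{0,(y,-\tau)}
\]
as square-integrable $\KK$-valued functions of $k$. They satisfy
\begin{equation}\label{vw}
\|w_k(\tau)\|=\|v_k(\tau)\|,\qquad
(\Omega,w_k(\tau))=\hat G(k,\tau),\qquad
\int\frac{dk}{(2\pi)^d}\|v_k(\tau)\|^2=S(\tau).
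\end{equation}
The first identity holds because $P$ is real and Hermitian conjugation gives
$P(a,b;a',b')=P(\bar b,\bar a;\bar b',\bar a')$, where the bar reverses time.

Choose $\zeta>0$ such that the compact set $\{Z\ge\zeta\}$ has positive area.
By Frostman's lemma \cite{Mattila}, this set carries a probability measure
$\nu$ with $\nu(B(k,r))\le Cr^{d-1}$ for every ball $B(k,r)$. For
$0<\epsilon\le1$ define
\[
V_\epsilon(\kappa,R)=\frac1R\int_{-R}^Rd\tau
\av_{k\in B(\kappa,\epsilon/R)}\|v_k(\tau)\| ,
\]
where $\av$ denotes the average. By (\ref{vw}) and the bound on $\nu$, we have
$\int\nu(d\kappa)\av_{B(\kappa,r)}\|v_k(\tau)\|^2\le CS(\tau)/r$. The Schwarz
inequality then gives
\begin{equation}\label{V}
\int V_\epsilon(\kappa,R_j)\,\nu(d\kappa)\le M_1\epsilon^{-1/2},
\end{equation}
with $M_1$ independent of $\epsilon$ and $j$. By Fatou's lemma and Markov's
inequality, the Borel set
\[
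E=\{\kappa: Z(\kappa)\ge\zeta,\ \liminf_jV_{\epsilon_0}(\kappa,R_j)
\le4M_1\epsilon_0^{-1/2}\}
\]
has $\nu(E)\ge3/4$.

We now attach to each $\kappa\in E$ a vector $u(\kappa)\in\KK$, which describes
a quasiparticle arriving from infinitely distant times. Let $\theta$ be an odd
Lipschitz function, supported in $1/4\le|\tau|\le1/2$, which is nonnegative
and has unit integral on the positive axis. Put
\[
\xi_R(z)=\int\frac{d\tau}R\,\theta(\tau/R)\sum_y
\Bigl(\av_{k\in B(\kappa,\epsilon_0/R)}e^{iky}\Bigr)\,\Omega_{z,(y,-\tau)} .
\]
The sum and the integral converge absolutely, since the coefficients are
square summable in $y$ and $\sqrt S$ is locally integrable. For $z=(x,\tau_z)$,
a translation gives
\[
\xi_R(z)=\sh_z\int\frac{d\tau}R\,\theta\Bigl(\frac{\tau-\tau_z}R\Bigr)
\av_{k\in B(\kappa,\epsilon_0/R)}e^{ikx}\,w_k(\tau).
\]
It follows from (\ref{weight}) and (\ref{vw}) that, for $R>4|\tau_z|$,
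\begin{gather*}
\|\xi_R(0)\|\le CV_{\epsilon_0}(\kappa,R),\qquad(\Omega,\xi_R(0))\ge\zeta/4,\\
\|\xi_R(z)-e^{i\kappa x}\,\sh_z\xi_R(0)\|\le
C\,\frac{|x|+|\tau_z|}R\,V_{\epsilon_0}(\kappa,R).
\end{gather*}
Along a subsequence of the $R_j$, which may depend on $\kappa$, the vectors
$\xi_R(0)$ are bounded and converge weakly. We divide the limit by its
component along $\Omega$ and call the result $u(\kappa)$. Then
\begin{equation}\label{u}
(\Omega,u(\kappa))=1,\qquad\|u(\kappa)\|\le M_2 ,
\end{equation}
where $M_2$ is the same for all $\kappa\in E$. With the same normalization,
$\xi_R(z)$ converges weakly to $e^{i\kappa x}\sh_zu(\kappa)$ for every $z$.

The vector $u=u(\kappa)$ has two properties. The first comes from Theorem~2.
Approximating $\xi_R$ by finite sums in (\ref{CR}), we obtain
\[
g\int_{|\tau_z|<R/4}dz\,|(\Omega_{0z},\xi_R(z))|^2\le\|\xi_R(0)\|^2 .
\]
We take the weak limit with Fatou's lemma and use
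$(\Omega_{0z},\sh_zu)=(\Omega_{-z,0},u)$. By Plancherel's theorem,
\begin{equation}\label{finite}
\int_{-\infty}^\infty d\sigma\int dk\,|(v_k(\sigma),u(\kappa))|^2<\infty .
\end{equation}
This is where $g>0$ is needed.

The second property comes from spin conservation. In the integrated form of
(\ref{cont}), sum over $b$ with the coefficients that define $\xi_R$, and take
the weak limit. After translating $z$ to the origin and using
$K(\ell)=K(-\ell)$, we find, for $\sigma\ne0$,
\[
-\frac{\partial}{\partial\sigma}(\Omega_{(x,\sigma),0},u)
=\sum_\ell K(\ell)\bigl[(\Omega_{(x+\ell,\sigma),0},\sh_\ell u)
-e^{i\kappa\ell}(\Omega_{(x,\sigma),0},\sh_\ell u)\bigr].
\]
We integrate from $-\sigma$ to $\sigma$, insert the jump (\ref{jump}), and
Fourier transform in $x$. For almost every $k$ and $\sigma>0$ this gives
\[
(v_k(\sigma)-v_k(-\sigma),u)=1-\sum_\ell K(\ell)
\bigl(e^{ik\ell}-e^{i\kappa\ell}\bigr)
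\int_{-\sigma}^\sigma(v_k(\tau),\sh_\ell u)\,d\tau .
\]
With $c_K=\sum_\ell|\ell|\,|K(\ell)|$, it follows that
\begin{equation}\label{ward}
\bigl|(v_k(\sigma)-v_k(-\sigma),u(\kappa))-1\bigr|
\le c_KM_2\,|k-\kappa|\int_{-\sigma}^\sigma\|v_k(\tau)\|\,d\tau .
\end{equation}

Equation (\ref{ward}) keeps the spin vertex away from zero only when $k$ is
within a distance of order $1/\sigma$ of the single point $\kappa$. However,
$\KK$ is separable, so many of the vectors $u(\kappa)$ must nearly coincide.
One of them can then serve for a set of Fermi points of positive area.

To make this precise, put $M_3=4M_1\epsilon^{-1/2}$ and fix $\epsilon$ so small
that $c_KM_2M_3\,\epsilon\le1/4$. By (\ref{V}), the sets
$E_j=\{\kappa\in E:V_\epsilon(\kappa,R_j)\le M_3\}$ have $\nu(E_j)\ge1/2$.
Cover $\KK$ by countably many balls of diameter $\eta=1/(8M_3)$, and let
$E^{(m)}$ be the set of $\kappa\in E$ for which $u(\kappa)$ lies in the $m$th
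ball. These sets need not be measurable, so we use the outer measure $\nu^*$,
which is subadditive and continuous along increasing unions. There is an $m_0$
with $\nu^*(\bigcup_{m\le m_0}E^{(m)})\ge\nu(E)-1/4$. For every $j$, the part
of this union in $E_j$ has outer measure at least $1/4$. Hence there is one
$m\le m_0$ such that
\begin{equation}\label{cell}
\nu^*(E_j\cap E^{(m)})\ge\frac1{4m_0}\qquad\mbox{for infinitely many }j .
\end{equation}
Fix $u_*=u(\kappa_*)$ for some $\kappa_*\in E^{(m)}$.

Take such a $j$, and write $R=R_j$ and $r=\epsilon/R$. For
$\kappa\in E_j\cap E^{(m)}$ we have $\|u(\kappa)-u_*\|\le\eta$. Averaging
(\ref{ward}) over $k\in B(\kappa,r)$ and $\sigma\in[R/2,R]$, we obtain
\[
\av_{k,\sigma}\,\bigl|(v_k(\sigma)-v_k(-\sigma),u_*)\bigr|
\ge1-c_KM_2M_3\,\epsilon-2\eta M_3\ge\tfrac12 .
\]
By the Schwarz inequality,
\[
\int_{R/2\le|\sigma|\le R}d\sigma\int_{B(\kappa,r)}dk\,|(v_k(\sigma),u_*)|^2
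\ge\frac{R\,|B(\kappa,r)|}{16}.
\]
Now choose a maximal $2r$-separated subset of $E_j\cap E^{(m)}$. The balls of
radius $2r$ around its points cover $E_j\cap E^{(m)}$. By (\ref{cell}) and the
bound on $\nu$, it therefore has at least $c\,r^{1-d}/m_0$ points, with $c>0$
independent of $j$. The balls of radius $r$ around these points are disjoint,
so that
\[
\int_{R_j/2\le|\sigma|\le R_j}d\sigma\int dk\,|(v_k(\sigma),u_*)|^2
\ge\frac{c'R\,r}{m_0}=\frac{c'\epsilon}{m_0}.
\]
The right side is positive and independent of $j$. Infinitely many disjoint
octaves of $\sigma$ thus contribute a fixed amount each; this is the Cooper
logarithm. Their sum diverges, which contradicts (\ref{finite}) for $u_*$.
This proves (\ref{Phi}) and completes the proof of Theorem~1.

The proof also shows that the enhancement takes place at the Fermi surface
itself. The quantity $\|v_k(\tau)\|^2$ is the amplitude for an on-site pair to
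turn into $(k\!\up,-k\!\dn)$ in a time $\tau$, and it is at most $1$ for free
fermions. Apart from the local integrability of $\sqrt S$, the assumption on
$\Phi$ was used only to obtain (\ref{V}). Suppose, then, that $\chi(R)$ is
finite for all $R$, and let $\FF'\subset\FF$ be any compact set of positive
area. The amplitude must be unbounded in the region
$\mathrm{dist}(k,\FF')\le1/|\tau|$, since otherwise (\ref{V}) would hold for a
Frostman measure carried by $\FF'$.

Theorem~1 also constrains the normal state at $T>0$. Suppose that the uniform
pair correlation of the Gibbs states is at most $C/(1+|\tau|)$ for
$|\tau|\le\beta/2$, uniformly as $L,\beta\to\infty$, as it is in a Fermi
liquid. By Fatou's lemma the limiting ground state obeys the same bound. Its
$n(k)$ is then continuous outside a set of zero area.

In conclusion, for every $U<0$ and every chemical potential, a sharp Fermi
surface is incompatible with a logarithmically bounded pair susceptibility. In
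particular, the model of Ref.\ \cite{RN} is not a Landau Fermi liquid at
$U/t=-4$, or at any other attraction, whatever the density. The positivity
(\ref{gram}) alone, used as in the mass inequalities of lattice gauge theory
\cite{Weingarten}, gives $\|v_k\|\ge|\hat G|$ and hence only $\chi\ge c\ln R$,
which also holds at $U=0$. The new ingredients are the inequality (\ref{CR})
and the argument that prevents complete screening of the spin vertex. Our
result stops short of the expected statement that $n(k)$ is continuous for all
$U<0$. A jump accompanied by pair fluctuations stronger than those of any
Landau Fermi liquid is not excluded, and the proof gives no rate for the
divergence in (\ref{main}).

\end{document}
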